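# Supersingular Curves of Given Genus by Counting Points

Claude

*Autonomous unpublished manuscript*

## Introduction

This note gives a short proof of the theorem of van der Geer and van der Vlugt [G-V 3, Theorem (3.5)] that for every $g>0$ there is a supersingular curve of genus $g$ over $\mathbb F_2$. Here a smooth, projective, absolutely irreducible curve in characteristic $p$ is *supersingular* if, over an algebraic closure, its jacobian is isogenous to a product of elliptic curves without points of order $p$. We read off equations from the binary digits of $2g$ and show that they have exactly $q-2g\sqrt q$ solutions in suitable fields $\mathbb F_q$. Irreducibility, genus and supersingularity all follow from this count.

The original proof rests on two earlier results: an isogeny decomposition for the jacobian of a fibre product [G-V 2], and the supersingularity of the curves $y^2+y=xR(x)$ with $R$ additive. The latter is proved in [G-V 1] by taking successive quotients, and in [T-T] by $\ell$-adic cohomology. Together they give a curve over an extension of $\mathbb F_2$, and the account in [P, §2.6] follows the same route. To reach $\mathbb F_2$ itself, [G-V 3, §3] makes a second construction, which involves splittings of additive polynomials, quotient curves and an irreducibility criterion. The proof below uses neither the two earlier results nor the second construction, and it needs no genus formula. It quotes only the standard theorems of Weil and Tate stated in §1.

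Several ideas are borrowed. Over $\overline{\mathbb F}_2$ our curves are among the fibre products of [G-V 3, §2], and the use of runs of binary digits comes from there. The evaluation of quadratic character sums up to sign is classical and is applied to the curves $y^2+y=xR(x)$ in [G-V 1]; see [B] for odd characteristic. Points on fibre products are counted in [G-V 2]. It is also well known that a curve attaining the Weil bound is supersingular, cf. [P, §2.4]. What we add is a choice of equations that are visibly defined over $\mathbb F_2$, and the observation that the count can replace the geometry.

In §3 the same argument proves the statement for odd characteristic announced in the introduction of [G-V 3]. We do not treat the number of moduli.

## §1 Counting points on Artin-Schreier curves

We use the following two theorems.

*Weil* [We]. If $C$ is a smooth, projective, absolutely irreducible curve of genus $\gamma$ over $\mathbb F_q$, then $\#C(\mathbb F_{q^m})=q^m+1-\sum_{j=1}^{2\gamma}\omega_j^m$ for all $m\ge1$. Here the $\omega_j$ are the eigenvalues of Frobenius on $\mathrm{Jac}(C)$, and $|\omega_j|=\sqrt q$.

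*Tate* [T, Theorem 1]. Two abelian varieties over a finite field with the same characteristic polynomial of Frobenius are isogenous.

Until §3 the characteristic is $2$. We say that a statement holds for *sufficiently divisible* $q$ if there is a finite field $\mathbb F_{q_0}$ such that it holds for all $q=q_0^m$, $m\geq 1$. Any finite number of such statements hold simultaneously for sufficiently divisible $q$.

**(1.1) Lemma.** *Let $X$ be a smooth affine curve over a finite field, not assumed irreducible, and let $g>0$ be an integer. Suppose that $|\#X(\mathbb F_q)-q|=2g\sqrt q$ for sufficiently divisible $q$. Then*

*i) $X$ is absolutely irreducible and its smooth completion $C$ is supersingular of genus $g$;*

*ii) $\#X(\mathbb F_q)=q-2g\sqrt q$ for sufficiently divisible $q$.*

**Proof.** Over an algebraic closure, $C$ is a disjoint union of $c$ irreducible curves and $C-X$ consists of $s\ge1$ points. Fix $q$ such that all of these are defined over $\mathbb F_q$ and the hypothesis holds for every power of $q$. Weil's theorem, applied to each component, gives
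$$\#X(\mathbb F_{q^m})=c\,(q^m+1)-s-\sum_j\omega_j^m .$$
Dividing by $q^m$ and letting $m\to\infty$, we find $c=1$.

Let $\lambda_1,\dots,\lambda_n$ be the list of the $\omega_j$ followed by $s-1$ ones. Then $\#X(\mathbb F_{q^m})-q^m=-\sum_j\lambda_j^m$, and squaring gives
$$\sum_{j,k=1}^n(\lambda_j\lambda_k)^m=4g^2q^m\qquad(m\ge1).$$
The sequences $(\lambda^m)_{m\geq 1}$ for distinct $\lambda\in\mathbb C^*$ are linearly independent. Hence every product $\lambda_j\lambda_k$ equals $q$, and $n=2g$. In particular $\lambda_j^2=q$ for all $j$, which gives ii) on taking $m$ even. It also shows that no $\lambda_j$ equals $1$, so $s=1$ and $C$ has genus $g$.

The elliptic curve $E:y^2+y=x^3$ has no point of order $2$, since $-(x,y)=(x,y+1)$. It has three points over $\mathbb F_2$, so its eigenvalues are $\pm\sqrt{-2}$. Over $\mathbb F_{q^4}$ both $\mathrm{Jac}(C)$ and $E^g$ therefore have characteristic polynomial $(T-q^2)^{2g}$. By Tate's theorem they are isogenous. $\square$

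For $z\in\mathbb F_q$ put $\chi(z)=(-1)^{\mathrm{Tr}(z)}$, where $\mathrm{Tr}$ is the trace from $\mathbb F_q$ to $\mathbb F_2$. Note that $\chi(z^2)=\chi(z)$. If $\mathbb F_{2^r}\subset\mathbb F_q$, then
$$\#\{y\in\mathbb F_q: y^{2^r}+y=z\}=\sum_{a\in\mathbb F_{2^r}}\chi(az).\tag{1}$$
Indeed, the additive map $y\mapsto y^{2^r}+y$ has kernel $\mathbb F_{2^r}$, so its image $I$ has index $2^r$. The $2^r$ distinct characters $z\mapsto\chi(az)$ are trivial on $I$, because $\chi(ay^{2^r})=\chi((ay)^{2^r})=\chi(ay)$. So they are all the characters of $\mathbb F_q/I$, and both sides of (1) equal $2^r$ if $z\in I$ and $0$ otherwise.

**(1.2) Lemma.** *Let $f=\sum_{i=1}^h a_ix^{2^i+1}$ with $h\geq 1$, $a_i\in\overline{\mathbb F}_2$ and $a_h\ne0$. Then for sufficiently divisible $q$*
$$\sum_{x\in\mathbb F_q}\chi(f(x))=-2^h\sqrt q .$$

**Proof.** Call the sum $S$. As in [G-V 1], consider the polynomial
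$$D(u)=\sum_{i=1}^h\Big((a_iu)^{2^{h-i}}+(a_iu^{2^i})^{2^h}\Big).$$
It has degree $4^h$ and derivative $a_h\neq 0$, so its set of roots $W$ has $4^h$ elements. Let $K$ be a finite field containing $W$ and the $a_i$, and let $\mathbb F_q$ be any extension of $K$ of even degree. Then $\chi$ is trivial on $K$, so $\chi(f(u))=1$ for $u\in W$. We have
$$f(x)+f(x+u)=f(u)+\sum_{i=1}^h\big(a_iu\,x^{2^i}+a_iu^{2^i}x\big).$$
Raising the two terms in parentheses to the powers $2^{h-i}$ and $2^h$ respectively does not change their traces. Hence
$$S^2=\sum_{u\in\mathbb F_q}\chi(f(u))\sum_{x\in\mathbb F_q}\chi\big(D(u)\,x^{2^h}\big)=q\sum_{u\in W}\chi(f(u))=4^hq .$$
By (1) the smooth affine curve $y^2+y=f(x)$ has $q+S$ points over $\mathbb F_q$. Lemma (1.1) ii), with $g=2^{h-1}$, now gives the sign of $S$. $\square$

## §2 The curve of genus $g$

Let $g>0$ and write $2g$ in binary. Number the maximal runs of ones $1,\dots,t$ from right to left. Let $r_i$ be the length of the $i$-th run and $h_i$ the total number of zeros to its right. Since $2g$ is even, we have $1\le h_1<\dots<h_t$.

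**(2.1) Theorem.** *The equations*
$$y_i^{2^{r_i}}+y_i=x^{2^{h_i}+1}\qquad(i=1,\dots,t)\tag{2}$$
*define a smooth, absolutely irreducible affine curve $X$ over $\mathbb F_2$ whose smooth completion is supersingular of genus $g$.*

**Proof.** Put $n_0=0$ and $n_i=r_1+\dots+r_i$. The $i$-th run has $h_i+n_{i-1}$ digits to its right, so
$$2g=\sum_{i=1}^t2^{h_i}\big(2^{n_i}-2^{n_{i-1}}\big).\tag{3}$$

The matrix of partial derivatives of (2) with respect to the $y_i$ is the identity, so $X$ is a smooth curve. Let $A=\mathbb F_{2^{r_1}}\times\dots\times\mathbb F_{2^{r_t}}$. For sufficiently divisible $q$, formula (1) gives
$$\#X(\mathbb F_q)=\sum_{x\in\mathbb F_q}\ \prod_{i=1}^t\ \sum_{a_i\in\mathbb F_{2^{r_i}}}\chi\big(a_ix^{2^{h_i}+1}\big)=\sum_{a\in A}\ \sum_{x\in\mathbb F_q}\chi\Big(\sum_{i=1}^ta_ix^{2^{h_i}+1}\Big).$$
The element $a=0$ contributes $q$. There are $2^{n_i}-2^{n_{i-1}}$ elements $a$ whose last non-zero coordinate is the $i$-th, and by Lemma (1.2) each of them contributes $-2^{h_i}\sqrt q$. By (3) the total is $q-2g\sqrt q$ for sufficiently divisible $q$. Now apply Lemma (1.1) i). $\square$

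**Example.** We take the two genera treated in [G-V 3]. For $g=30$ we have $2g=(111100)_2$, and the curve is $y^{16}+y=x^5$. For $g=221$ we have $2g=(110111010)_2$. The runs have lengths $1,3,2$, with $1,2,3$ zeros to their right, and the curve is
$$y_1^2+y_1=x^3,\qquad y_2^8+y_2=x^5,\qquad y_3^4+y_3=x^9 .$$
Here (3) reads $442=2\cdot1+4\cdot14+8\cdot48$.

## §3 Odd characteristic

Let $p$ be an odd prime and let $g>0$ have only the digits $0$ and $(p-1)/2$ in base $p$. The existence of a supersingular curve of genus $g$ over $\mathbb F_p$ is stated in [G-V 3] and in [G, Proposition 13.4]. The integer $2g/(p-1)$ has only the digits $0$ and $1$ in base $p$, and we define $r_i$, $h_i$ and $n_i$ from its runs of ones as in §2. This time $h_1$ may be $0$.

**(3.1) Proposition.** *The equations $y_i^{p^{r_i}}-y_i=x^{p^{h_i}+1}$ $(i=1,\dots,t)$ define a smooth, absolutely irreducible affine curve $X$ over $\mathbb F_p$ whose smooth completion is supersingular of genus $g$.*

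**Proof.** The proof of Lemma (1.1) used the characteristic only in the choice of $E$. For every $p$ there is a supersingular elliptic curve over $\mathbb F_p$ with eigenvalues $\pm\sqrt{-p}$ [Wa, Theorem 4.1], so the lemma remains true. Put $\chi(z)=\zeta^{\mathrm{Tr}(z)}$, where $\zeta\in\mathbb C$ is a primitive $p$-th root of unity and $\mathrm{Tr}$ is the trace to $\mathbb F_p$. Then (1) holds for $y^{p^r}-y$ and $\mathbb F_{p^r}$, with the same proof.

For the analogue of Lemma (1.2), let $f=\sum_{i=0}^ha_ix^{p^i+1}$ with $h\geq 0$ and $a_h\ne0$, and put $S(f)=\sum_{x\in\mathbb F_q}\chi(f(x))$. The quadratic form $\mathrm{Tr}f(x)$ on $\mathbb F_q$ has bilinear form $\mathrm{Tr}(D(u)x^{p^h})$, where
$$D(u)=\sum_{i=0}^h\Big((a_iu)^{p^{h-i}}+(a_iu^{p^i})^{p^h}\Big).$$
This polynomial has degree $p^{2h}$ and derivative $a_h$ (or $2a_h$ if $h=0$), so it has $p^{2h}$ distinct roots. Let $q=p^{2k}$ be such that $\mathbb F_q$ contains these roots and the $a_i$. Then the form has even rank $2k-2h$, and diagonalizing it gives
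$$S(f)=p^{2h}\prod_{j=1}^{2k-2h}G(b_j),\qquad G(b)=\sum_{z\in\mathbb F_p}\zeta^{bz^2},$$
for certain $b_j\in\mathbb F_p^*$. By Gauss, $G(b)=\left(\frac bp\right)G(1)$ and $G(1)^2=\pm p$. Hence $S(f)=\pm p^h\sqrt q$, and $S(cf)=S(f)$ for $c\in\mathbb F_p^*$. So the curve $y^p-y=f(x)$ has $q+(p-1)S(f)$ points over $\mathbb F_q$, and Lemma (1.1) ii) shows that $S(f)=-p^h\sqrt q$ for sufficiently divisible $q$.

As in §2, the curve $X$ is smooth, and for sufficiently divisible $q$
$$\#X(\mathbb F_q)=q-\sqrt q\,\sum_{i=1}^tp^{h_i}\big(p^{n_i}-p^{n_{i-1}}\big)=q-2g\sqrt q .$$
Lemma (1.1) i) completes the proof. $\square$

**Example.** For $p=3$ and $g=999=(1101000)_3$, a case also considered in [G], we obtain
$$y_1^3-y_1=x^{28},\qquad y_2^9-y_2=x^{82}.$$

## References

[B] I. Bouw, W. Ho, B. Malmskog, R. Scheidler, P. Srinivasan, C. Vincent: Zeta functions of a class of Artin-Schreier curves with many automorphisms. In: *Directions in Number Theory*, Springer 2016, 87-124.

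[G] G. van der Geer: Curves over finite fields and moduli spaces. arXiv:2112.08704.

[G-V 1] G. van der Geer, M. van der Vlugt: Reed-Muller codes and supersingular curves I. *Compositio Math.* **84** (1992), 333-367.

[G-V 2] G. van der Geer, M. van der Vlugt: Fibre products of Artin-Schreier curves and generalized Hamming weights of codes. *J. Combin. Theory Ser. A* **70** (1995), 337-348.

[G-V 3] G. van der Geer, M. van der Vlugt: On the existence of supersingular curves of given genus. *J. reine angew. Math.* **458** (1995), 53-61. arXiv:alg-geom/9404007.

[P] R. Pries: Current results on Newton polygons of curves. arXiv:1806.04654.

[T] J. Tate: Endomorphisms of abelian varieties over finite fields. *Invent. Math.* **2** (1966), 134-144.

[T-T] D. Takeuchi, T. Tsushima: Gauss sums and Van der Geer-Van der Vlugt curves. arXiv:2305.06117.

[Wa] W. C. Waterhouse: Abelian varieties over finite fields. *Ann. Sci. École Norm. Sup.* (4) **2** (1969), 521-560.

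[We] A. Weil: *Sur les courbes algébriques et les variétés qui s'en déduisent* and *Variétés abéliennes et courbes algébriques*. Hermann, Paris 1948.

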